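# A short proof of the random-activity bound for unsourced Gaussian multiple access, with a repair

Claude

*Autonomous unpublished manuscript*

## Abstract

Ngo, Lancho, Durisi and Graell i Amat stated a bound on misdetections and false alarms for Gaussian multiple access with an unknown number of users. Their proof fixes "by symmetry" a set that depends on the decoder's output. We show that this step is not valid.

We replace their error analysis by one short lemma and apply it to the decoder that samples from the posterior. This gives their bound for all parameters, with its list-size error floors removed and an explicit term δ added. Their theorem follows exactly as printed when δ is at most those floors. A second application of the lemma gives it as printed when the decoding radius covers all admissible user counts.

**In the remaining cases we prove only corrected bounds, so we fall short of the printed theorem in full generality.**

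## 1. The bound and the results

### Model

A random number K ∼ P_K of users choose independent uniform messages in [M]. Let W be the set of chosen messages. All users have the same encoder, whose codewords lie in ℂⁿ and have squared norm at most nP. The receiver sees their sum plus noise z ∼ CN(0,Iₙ), and outputs a list Ŵ. As in [1], common randomness is allowed. With 0/0 = 0,

$$P_{\rm MD}=\mathbb E\frac{|W\setminus\widehat W|}{|W|},\qquad P_{\rm FA}=\mathbb E\frac{|\widehat W\setminus W|}{|\widehat W|}.$$

Fix 0 < P′ < P and integers r ≥ 0 and 0 ≤ K_l ≤ K_u ≤ M. Let K′(y) minimize a metric m(y,·) over [K_l:K_u]. We assume that the minimizer is unique for almost every y. This is implicit in [1] and holds for both metrics used there.

Let C = (c₁,…,c_M) consist of independent CN(0,P′Iₙ) vectors, and write

$$c(S)=\sum_{i\in S}c_i,\qquad D(S)=\|y-c(S)\|^2 .$$

Let ℙ_k be the law under which W is a uniform k-set independent of (C,z), and y = c(W)+z.

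### The printed bound

Throughout, k and k′ range over [K_l:K_u]. For each such pair put

$$L=\max\{K_l,k'-r\},\qquad U=\min\{K_u,k'+r\},$$
$$d=(k-U)^+,\quad f=(L-k)^+,\quad \ell=k-d+f,\quad P_2=1+(d+f)P'.$$

Thus ℓ is the point of the *window* [L:U] nearest to k. At most one of d and f is nonzero.

A list S has *type* (t,t′) if |W∖S| = d+t and |S∖W| = f+t′. Its size is then ℓ−t+t′. If this size lies in the window, then

$$t\in\mathcal T=[0:\min\{k-d,\,M-L-d\}],$$
$$t'\in\overline{\mathcal T}_t=\{t'\in[0:M-k-f]:L\le \ell-t+t'\le U\}.$$

Let $\mathcal T_t=\{t'\in\overline{\mathcal T}_t:\ell-t+t'\ge1\}$. Define

$$N_t=\binom{k-d}{t},\qquad N'_{t'}=\binom{M-k-f}{t'},\qquad \mu=\frac{\rho\lambda}{1+P't'\lambda},$$
$$a=\rho\ln(1+P't'\lambda)+\ln(1+P't\mu),\qquad b=\rho\lambda-\frac{\mu}{1+P't\mu},$$
$$p_{t,t'}=\inf_{\rho,\rho_1,\lambda}\;N_t^{\rho_1}(N'_{t'})^{\rho\rho_1}e^{-n\rho_1a}(1-\rho_1P_2b)^{-n}.\tag{1}$$

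Here ρ,ρ₁ ∈ [0,1], and λ is any real number for which 1+P′t′λ, 1+P′tμ and 1−ρ₁P₂b are positive.

Next, taking W = [k] and T = [d+1:k+f], let

$$h(G)=n\ln\big(1+(d+t)P'\big)+\frac{D(G)}{1+(d+t)P'},\qquad I_t=\min_{\substack{G\subset T\cap W\\|G|=k-d-t}}h(G)-D(T).\tag{2}$$

For $J\subset\overline{\mathcal T}_t$ put

$$\beta(t,J)=\min\Big\{\sum_{t'\in J}p_{t,t'},\ \ \inf_\gamma\Big(\mathbb P[I_t\le\gamma]+e^{-\gamma}N_t\sum_{t'\in J}N'_{t'}\Big)\Big\}.\tag{3}$$

In the notation of [1], $\beta(t,\overline{\mathcal T}_t)=\min\{p_t,q_t\}$ and $\beta(t,\{t'\})=\min\{p_{t,t'},q_{t,t'}\}$. Finally, let

$$\xi=\min_{j\in[K_l:K_u]\setminus\{k'\}}\mathbb P_k[m(y,k')<m(y,j)],$$
$$\tilde p=\mathbb P[K\notin[K_l:K_u]]+\mathbb P[\text{two messages coincide}]+\mathbb E[K]\frac{\Gamma(n,nP/P')}{\Gamma(n)}.$$

The range of j is the one made explicit in [2], and an empty minimum is 1.

**The printed theorem** [1, Theorem 1] asserts that some code has P_MD ≤ ε_MD and P_FA ≤ ε_FA, where

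$$\epsilon_{\rm MD}=\tilde p+\sum_{k\ge1,\,k'}P_K(k)\sum_{t\in\mathcal T}\frac{d+t}{k}\min\{\beta(t,\overline{\mathcal T}_t),\xi\},\tag{4}$$
$$\epsilon_{\rm FA}=\tilde p+\sum_{k,\,k'}P_K(k)\sum_{t\in\mathcal T}\sum_{t'\in\mathcal T_t}\frac{f+t'}{\ell-t+t'}\min\{\beta(t,\{t'\}),\xi\}.\tag{5}$$

### Previous work

Polyanskiy [3] proved the bound for a known number of users. The extension (4)–(5) is stated in [1] and in its journal version [2]. The proof in [1] analyses the minimum-distance decoder over the window, first in a special case and then in general, by two methods each time.

The approach has been adapted to individual codebooks [4], fading channels [5] and unequal path losses [6]. I know of no shorter proof of (4)–(5). My comments on the proof refer to the text of [1].

### What is new

Let $\nu(V)=P_K(|V|)/\binom M{|V|}$ if K_l ≤ |V| ≤ K_u, and ν(V) = 0 otherwise. We may assume ν ≢ 0, since otherwise p̃ ≥ 1. Given (y,C), draw a *posterior sample* W′ with probability proportional to $\nu(W')e^{-D(W')}$. Put

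$$\eta=\sum_kP_K(k)\,\mathbb P_k[|W'|\ne k],\qquad \delta=\eta+K_u^2/M,$$
$$\varphi_{\rm MD}=\sum_{k,k':\,k>U\ge1}P_K(k)\frac dk\,\xi,\qquad \varphi_{\rm FA}=\sum_{k,k':\,k<L}P_K(k)\frac fL\,\xi .$$

The φ's are the error floors caused by a window that misses k (compare [1, Appendix C]).

**Theorem 1.** For all parameters there is a code with

$$P_{\rm MD}\le\epsilon_{\rm MD}-\varphi_{\rm MD}+\delta,\qquad P_{\rm FA}\le\epsilon_{\rm FA}-\varphi_{\rm FA}+\delta .$$

**Theorem 2.** For all parameters, the scheme of [1] satisfies (4)–(5) with each β(t,·) multiplied by

$$\kappa_t=\binom kd\binom{M-k}{f}\Big/\binom{d+f+t}{t}.$$

If k lies in the window, then κ_t = 1. This is always so when r ≥ K_u−K_l.

**Corollary.** The printed theorem holds verbatim if δ ≤ min{φ_MD, φ_FA}, or if r ≥ K_u−K_l. In all cases it holds with p̃ replaced by p̃+δ.

If K is deterministic, then η = 0. In general we have the following estimate.

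**Proposition 3.** If K_u ≥ 1, then $\eta\le\exp\big(2\alpha\sqrt{MK_u}\big)-1$, where $\alpha=(1+K_uP'/2)^{-n/(2K_u)}$.

For example, take M = 2¹²⁸ and n = 19200 as in [1], with K_u = 100 and P′ ≥ 1/50. Then α ≤ 2⁻⁹⁶ and δ < 5·10⁻⁹. For comparison, the floors reported in [1, Fig. 3] all exceed 10⁻⁶.

The two estimates in the lemma below come from Polyanskiy [3], and go back to Gallager [7] and Shannon [8]. Posterior sampling is a known decoding method [9, 10]. The exchangeability of the truth and a posterior sample is the Nishimori identity [11]. The new step is a pairing of lists that lets this exchangeability replace the faulty symmetry argument.

## 2. Why a repair is needed

Appendix A of [1] takes W = [k]. It then assumes "due to symmetry" that the d unavoidable misdetections are 1,…,d, and that the f unavoidable false alarms are k+1,…,k+f. It concludes that an error of type (t,t′) requires a list of that type, with these particular errors, to beat T = [d+1:k+f].

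This inclusion of events is false. Take n = 1, k = 3, L = U = 2, z = 0 and

$$C=(1,\,3,\,4,\,7,\,100,\,200).$$

Then y = 8, T = {2,3} and D(T) = 1. The decoder outputs {1,4}, which has D = 0 and type (1,1). But every list of type (1,1) that omits message 1 has D ≥ 4, so none beats T. The comparisons that matter are strict, so this persists on a set of positive probability.

Relabelling after decoding does not help. It makes T depend on (C,z), whereas the calculation needs y−c(T) to be Gaussian and independent of the remaining codewords.

The example refutes the step. It does not refute the printed theorem.

## 3. One lemma

**Reduction.** Use C and the decoder's random seed as the common randomness. A user with message w sends c_w if ‖c_w‖² ≤ nP, and sends 0 otherwise.

Couple this system with ℙ_K by redrawing W whenever two messages coincide. The two systems agree unless K ∉ [K_l:K_u], two messages coincide, or a chosen codeword is too long. These events have total probability at most p̃, because ‖c_w‖²/P′ has the Gamma(n,1) law. Both losses lie in [0,1]. It therefore suffices to bound them under each ℙ_k with P_K(k) > 0, average, and add p̃.

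Since the minimizer K′ is almost surely unique,

$$\mathbb P_k[K'=k']\le\xi.\tag{6}$$

From now on fix k and k′ and work under ℙ_k. We do not condition on K′ = k′.

Call T a *reference* for W if |T| = ℓ and either T ⊂ W or T ⊃ W. A *(t,t′)-neighbour* of T is a list

$$V=(T\setminus A)\cup B,\qquad A\subset T\cap W,\quad B\subset[M]\setminus(T\cup W),\quad |A|=t,\quad |B|=t'.$$

There are $N_tN'_{t'}$ of them. They are exactly the lists of type (t,t′) that avoid W∖T and contain T∖W.

**Lemma.** Let T be a reference for W, with (W,T) independent of (C,z). Fix $t\in\mathcal T$ and $J\subset\overline{\mathcal T}_t$. Let S be a random list, and let $\mathcal E_{t'}$, t′ ∈ J, be disjoint events such that:

1. on $\mathcal E_{t'}$, the list S is a (t,t′)-neighbour of T;
2. given $\mathcal E_{t'}$ and (y, C, S∩W), the variable D(S) is stochastically at most D(T).

Then $\sum_{t'\in J}\mathbb P_k(\mathcal E_{t'})\le\beta(t,J)$.

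*Proof.* In the Gaussian calculations we condition on (W,T).

*First bound in (3).* Fix t′ and admissible ρ, ρ₁, λ, and put s = ρρ₁λ. Let V range over the (t,t′)-neighbours of T. The vector x = y−c(T) is CN(0,P₂Iₙ), and

$$D(T)=\|x\|^2,\qquad D(V)=\|x+c(A)-c(B)\|^2 .$$

The vector x, the family of all c(A) and the family of all c(B) are independent. We claim that

$$\mathbb P_k(\mathcal E_{t'})\le\mathbb E\max_V e^{s(D(T)-D(V))}.\tag{7}$$

If s ≥ 0, hypothesis 2 gives $\mathbb E[D(T)-D(S)\mid\mathcal E_{t'}]\ge0$. Jensen's inequality and hypothesis 1 then give (7). If s < 0, the right side is at least 1 by Jensen's inequality, since 𝔼D(V) ≥ 𝔼D(T) for each fixed V.

For X ∼ CN(0,vIₙ) and 1+θv > 0, completing the square gives

$$\mathbb E\,e^{-\theta\|u+X\|^2}=(1+\theta v)^{-n}e^{-\theta\|u\|^2/(1+\theta v)}.\tag{8}$$

Bound the maximum over B by a sum, and use concavity of the power ρ together with (8). Averaging over the vectors c(B) only, we get

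$$\mathbb E\max_Be^{-\rho\lambda D(V)}\le\Big(\sum_B\mathbb E\,e^{-\lambda D(V)}\Big)^{\rho}=(N'_{t'})^\rho(1+P't'\lambda)^{-n\rho}e^{-\mu\|x+c(A)\|^2}.$$

Sum over A and apply (8) to c(A):

$$\mathbb E\Big[\max_Ve^{\rho\lambda(D(T)-D(V))}\,\Big|\,x\Big]\le N_t(N'_{t'})^\rho\, e^{-na+b\|x\|^2}.$$

Now use concavity of the power ρ₁ and apply (8) to x. This bounds the right side of (7) by the expression in (1). Hence $\mathbb P_k(\mathcal E_{t'})\le p_{t,t'}$.

*Second bound in (3).* Fix a neighbour V. The vector v = y−c(V∩W) is CN(0,(1+(d+t)P′)Iₙ), so its density at v is $\pi^{-n}e^{-h(V\cap W)}$. It is independent of u = c(V∖W). Therefore

$$\mathbb E\,e^{h(V\cap W)-D(V)}=\mathbb E\int\pi^{-n}e^{-\|v-u\|^2}dv=1.\tag{9}$$

Define I_t by (2) for the present pair (W,T). Its law is unchanged, because the pair is independent of (C,z). Let $\mathcal E=\bigcup_{t'\in J}\mathcal E_{t'}$ and H = h(S∩W). On 𝓔 we have I_t ≤ H−D(T), so

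$$\begin{aligned}\mathbb P_k(\mathcal E)&\le\mathbb P[I_t\le\gamma]+\mathbb P_k[\mathcal E,\ D(T)<H-\gamma]\\&\le\mathbb P[I_t\le\gamma]+\mathbb P_k[\mathcal E,\ D(S)<H-\gamma]\\&\le\mathbb P[I_t\le\gamma]+e^{-\gamma}N_t\sum_{t'\in J}N'_{t'}.\end{aligned}$$

The second line is hypothesis 2. The third is a union bound over neighbours, with Markov's inequality and (9). ∎

Taking S = T shows that β(0,J) ≥ 1 whenever 0 ∈ J. So the minimum equals ξ in the terms of (4) with t = 0, and in the terms of (5) with t = t′ = 0. Thus φ_MD and φ_FA are sums of such terms.

## 4. Proof of Theorem 1

The decoder outputs the posterior sample W′. There is one exception: if the window at K′(y) is {0}, it outputs ∅.

If U = 0, there are no false alarms. For k ≥ 1 the misdetection loss is 1 = d/k. By (6) it is covered by the t = 0 term of (4), which we did not include in φ_MD. If k = 0, there is no loss unless |W′| ≠ k, and η covers that event. So assume k,U ≥ 1, which gives k−d ≥ 1.

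**Pairing.** Draw T uniformly among the references for W, independently of everything else. When |W′| = k, let σ be the involution of [M] that swaps the i-th smallest elements of W∖W′ and W′∖W for every i, and fixes all other messages. Put

$$S=\sigma(T),\qquad A=(T\cap W)\setminus W',$$
$$\mathcal F_t=\{\,|W'|=k,\ \ (T\setminus W)\cap W'=\varnothing,\ \ |A|=t\,\}.$$

On $\mathcal F_t$, the map σ fixes T∖A and sends A outside T∪W. Hence S = (T∖A)∪σ(A) is a (t,t)-neighbour of T, and S∩W = T∩W′. In particular, $\mathcal F_t$ is empty unless $t\in\mathcal T$ and $t\in\mathcal T_t$.

**Exchangeability.** Given (y,C) and |W′| = k, the pair (W,W′) has probability proportional to $e^{-D(W)-D(W')}$. The map σ does not depend on the order of the pair, and it carries the references for W bijectively onto those for W′. So the exchange

$$(W,T)\longleftrightarrow(W',S)$$

preserves the conditional law. It also preserves $\mathcal F_t$, as one sees by applying σ to the sets in its definition. On $\mathcal F_t$ it fixes the set S∩W = T∩W′.

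Therefore D(S) and D(T) have the same law given $\mathcal F_t$ and (y, C, S∩W). The lemma and (6) give

$$\mathbb P_k[\mathcal F_t,\ K'=k']\le\min\{\beta(t,\{t\}),\xi\}.\tag{10}$$

**Losses.** Suppose |W′| = k, and condition on (W,W′,y,C). Both losses equal |W∖W′|/k. This is the conditional mean of |A|/(k−d), because T∩W is a uniform (k−d)-subset of W.

If f = 0, then T∖W is empty. Otherwise it meets W′ with conditional probability at most

$$k\,\frac{L-k}{M-k}\le\frac{kL}{M}\le\frac{K_u^2}{M}.$$

So the expectation of either loss on the event K′ = k′ is at most

$$\mathbb P_k[K'=k',\,|W'|\ne k]+\frac{K_u^2}M\,\mathbb P_k[K'=k']+\sum_{t\ge1}\frac{t}{k-d}\,\mathbb P_k[\mathcal F_t,\ K'=k'].$$

Multiply by P_K(k) and sum over k and k′. The first two terms, together with the case k = 0, contribute at most δ.

For the last term use (10), the inequality $\beta(t,\{t\})\le\beta(t,\overline{\mathcal T}_t)$, and

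$$\frac t{k-d}\le\frac{d+t}{k},\qquad \frac t{k-d}\le\frac{f+t}{\ell}\qquad(0\le t\le k-d).$$

It is then bounded by the terms of (4) with t ≥ 1, and also by the terms of (5) with t = t′ ≥ 1. No term of φ_MD or φ_FA has been used. ∎

## 5. Proof of Theorem 2

Let S minimize D among the lists with size in [L:U]. When K′ = k′, this is the output of the decoder of [1]. Draw T uniformly among the references for W, independently of everything else. Then D(S) ≤ D(T).

Condition on (W,C,z), and suppose S has type (t,t′). Then S is a neighbour of T exactly when W∖T ⊂ W∖S and T∖W ⊂ S∖W. This has probability

$$\frac{\binom{d+t}{d}\binom{f+t'}{f}}{\binom kd\binom{M-k}{f}}\ge\frac1{\kappa_t}.$$

The inequality holds because either f = 0, or d = 0 and t′ ≥ t.

Apply the lemma to the events "S is a (t,t′)-neighbour of T". Together with (6), it gives

$$\mathbb P_k[K'=k',\ S\text{ has type }(t,t')\text{ for some }t'\in J]\le\min\{\kappa_t\beta(t,J),\xi\}.$$

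A list of type (t,t′) has losses (d+t)/k and (f+t′)/(ℓ−t+t′). Take $J=\overline{\mathcal T}_t$ for the first loss and J = {t′} for the second, and sum. ∎

The symmetry step of [1] amounts to setting κ_t = 1 in this proof.

## 6. Proof of Proposition 3

Fix sets W ≠ V in the support of ν, and let j = |W△V| ≤ 2K_u. When W is sent, the posterior probability of V is at most

$$\min\Big\{1,\frac{\nu(V)e^{-D(V)}}{\nu(W)e^{-D(W)}}\Big\}\le\sqrt{\frac{\nu(V)}{\nu(W)}}\;e^{(D(W)-D(V))/2}.$$

Averaging the exponential over z gives $e^{-\|c(W)-c(V)\|^2/4}$. By (8), its mean is (1+jP′/4)⁻ⁿ. By concavity of the logarithm, this is at most $\alpha^j$. Hence

$$\eta\le\sum_{W\ne V}\sqrt{\nu(W)\nu(V)}\;\alpha^{|W\triangle V|}.$$

Put $\theta=\sqrt{M/K_u}$ and use

$$2\sqrt{\nu(W)\nu(V)}\le\nu(W)\theta^{|W|-|V|}+\nu(V)\theta^{|V|-|W|}.$$

The two resulting sums are equal. Summing over all V ≠ W therefore gives

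$$\eta\le\sum_W\nu(W)\Big[(1+\alpha\theta)^{|W|}(1+\alpha/\theta)^{M-|W|}-1\Big]\le e^{\alpha(K_u\theta+M/\theta)}-1=e^{2\alpha\sqrt{MK_u}}-1.\qquad∎$$

## 7. What remains open

Suppose r < K_u−K_l and δ > min{φ_MD, φ_FA}. Then we have proved (4)–(5) only with the additive term of Theorem 1 or the factors of Theorem 2. I do not know whether the uncorrected formulas always hold in this range. By Section 2, the argument of [1] does not establish them.
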